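\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathbb H^3}
\newcommand{\hil}{\mathcal H}
\newcommand{\Q}{\mathcal Q}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\cen}{\mathcal C}
\newcommand{\smat}{\mathfrak S}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\R}{Re}
\DeclareMathOperator{\I}{Im}
\DeclareMathOperator{\Mean}{Mean}

\title[The Selberg trace formula by counting eigenvalues]{The Selberg Trace Formula for Cofinite Kleinian Groups with Unitary Representations, by Counting Eigenvalues}
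\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Friedman's trace formula for a cofinite Kleinian group with a finite-dimensional unitary representation. No expansion in Eisenstein series is used. The Laplacian cut off high in the cusps has a discrete spectrum, and one reflection gives its trace exactly. The scattering terms appear when we count its eigenvalues and average over the height of the cut. Any number of cusps is allowed, with or without cuspidal elliptic elements.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Selberg's trace formula \cite{Selberg} is treated for cofinite Fuchsian groups in \cite{Venkov}, \cite{Hejhal}, \cite{Iwaniec}. For cofinite Kleinian groups, the scalar case is in the book of Elstrodt, Grunewald and Mennicke \cite{EGM}. The vector case, in which functions are twisted by a finite-dimensional unitary representation, is due to Friedman (\cite[Theorem 4.1.1]{Thesis}, \cite[Theorem 3.1]{Friedman}). Our goal is a simpler proof of his theorem.

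The classical proof, which Friedman follows, first continues the Eisenstein series and proves that they exhaust the continuous spectrum. It then expands an automorphic kernel in them, estimates them on the critical line, and integrates the expansion with the Maa\ss--Selberg relations. Other approaches also pass through a decomposition of the continuous spectrum. Lax and Phillips \cite{LP} obtain one from the wave equation. Sakellaridis \cite{Sak}, working with $\mathrm{PGL}_2$ over a number field, proves a Plancherel formula for asymptotically finite functions, using bounds for intertwining operators in vertical strips.

We need no such decomposition, no bound for Eisenstein series on the critical line, and no Fourier--Bessel expansion. Let $\Gamma<\PSL(2,\CC)$ be cofinite, let $\chi$ be a unitary representation of $\Gamma$ on a finite-dimensional space $V$, and let $\Delta\ge0$ be the Laplacian on $\chi$-automorphic functions. Requiring the constant terms to vanish above the height $e^a$ turns $\Delta-1$ into an operator with discrete spectrum $\{t_j(a)^2\}$. The proof rests on two exact formulas.

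In \S\ref{secCut} we show that for fixed $t>0$ and almost all large $a$,
\begin{equation}\label{eqIntroCount}
\#\{j: t_j(a)^2\le t^2\}=n(t)+\sum_{j=1}^k\Big\lfloor \frac{at}{\pi}+\theta_j(t)\Big\rfloor .
\end{equation}
Here $n(t)$ counts the eigenvalues of $\Delta-1$ up to $t^2$, and the numbers $-e^{-2\pi i\theta_j(t)}$ are the eigenvalues of the $k\times k$ scattering matrix. In \S\ref{secSpec} we show by the method of images that
\begin{equation}\label{eqIntroTrace}
\sum_j H(t_j(a))=I(g)+k\,a\,g(0)-\frac k4H(0),
\end{equation}
where $g$ is a compactly supported test function, $H$ is its Fourier transform, and $I(g)$ is the geometric side of the trace formula. We insert \eqref{eqIntroCount} into \eqref{eqIntroTrace} and average over $a$. Since $\lfloor y\rfloor-y$ has mean $-\frac12$, the trace formula results. The same two formulas give the growth bound needed to pass to general test functions.

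Several ingredients are borrowed. The cut-off operator is due to Lax and Phillips \cite{LP}, and the continuation argument in \S\ref{secScat} is a version of Colin de Verdi\`ere's \cite{CdV1}. Comparing the cut-off spectrum with the winding number of the scattering determinant is a known way to bound the latter (\cite{LP}, \cite{CdV2}; see \cite[\S4]{Muller}). This is the closest earlier work that we know. Reading a density of states from phase shifts in a large box is an old idea in physics \cite{BU}. The orbital integrals in \S\ref{secExplicit} are the classical ones of \cite{EGM} and \cite{Thesis}, shortened by the use of compact support. What we have not found elsewhere is the derivation of the full trace formula from \eqref{eqIntroCount} and \eqref{eqIntroTrace}.

\section{Prerequisite Material}

This section fixes notation and states the results that we quote. Apart from these we use only textbook analysis, such as elliptic regularity, Rellich's compactness lemma, the min-max principle and Poisson summation.

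\subsection{Cusps}\label{secCusps}
Points of $\HH$ are written $P=z+rj$ with $z\in\CC$ and $r=e^x>0$. The volume element is $dv=r^{-3}dz\,dr$, where $dz$ is Euclidean area. For $P'=z'+r'j$ with $r'=e^y$,
\begin{equation}\label{eqDelta}
\delta(P,P'):=\cosh d(P,P')=\cosh(x-y)+\frac{|z-z'|^2}{2rr'} .
\end{equation}

We use the following facts from \cite[Chapter 2]{EGM}. The cusps of $\Gamma$ fall into finitely many classes, with representatives $\zeta_\alpha=B_\alpha^{-1}\infty$, $1\le\alpha\le\kappa$. Every parabolic element fixes a cusp. In the coordinates $B_\alpha P=z+rj$, the stabilizer $\Gamma_\alpha$ of $\zeta_\alpha$ preserves $r$ and acts on $z$ by Euclidean motions. Its translations form a normal subgroup $\Gamma'_\alpha$ of finite index $m_\alpha$, which we identify with a lattice $\Lambda_\alpha\subset\CC$. The cross-section $C_\alpha=\Gamma_\alpha\backslash\CC$ is compact, with area $|C_\alpha|=|\Lambda_\alpha|/m_\alpha$.

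For $M\in\Gamma$, the \emph{height} of $P$ at the cusp $M\zeta_\alpha$ is $r(B_\alpha M^{-1}P)$. The points of height greater than $e^b$ form the \emph{horoball of level $b$} at that cusp. There is an $x_0$ such that the horoballs of level $x_0$ are pairwise disjoint. For $b\ge x_0$ let $\HH_b$ be the complement of all the horoballs of level $b$. Then $X_b=\Gamma\backslash\HH_b$ is compact.

\subsection{Automorphic functions and constant terms}
A function $f:\HH\to V$ is \emph{automorphic} if $f(MP)=\chi(M)f(P)$ for all $M\in\Gamma$. Let $\hil$ be the Hilbert space of automorphic functions that are square-integrable modulo $\Gamma$. The Laplacian is essentially self-adjoint\footnote{If $f\in\hil$ and $\Delta f=-f$, then $\|\nabla(\beta f)\|^2+\|\beta f\|^2=\|f\nabla\beta\|^2$ for real cut-off functions $\beta$. Letting $\beta\to1$ with $\sup|\nabla\beta|\to0$ gives $f=0$.} on the space $C_c^\infty$ of smooth automorphic functions with compact support modulo $\Gamma$. Thus $f\in\hil$ is in its domain as soon as $\Delta f\in\hil$ in the sense of distributions. Put
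\[
A=\Delta-1,\qquad q(f,\xi)=\langle\nabla f,\nabla\xi\rangle-\langle f,\xi\rangle .
\]
The form $q$ of $A$ has domain $\Q=\{f\in\hil:\nabla f\in L^2\}$, in which $C_c^\infty$ is dense.

Let $V_\alpha\subset V'_\alpha$ be the subspaces of $V$ fixed by $\Gamma_\alpha$ and $\Gamma'_\alpha$. Denote their dimensions by $k_\alpha,l_\alpha$ and the orthogonal projections onto them by $\Pi_\alpha,\Pi'_\alpha$. Set
\[
W=\bigoplus_\alpha V_\alpha,\qquad |v|^2=\sum_\alpha|C_\alpha|\,|v_\alpha|_V^2,\qquad k=\dim W .
\]
We allow $k=0$. The \emph{constant term} of an automorphic function $f$ is the $W$-valued function
\[
u_f(x)=\Big(\frac{e^{-x}}{|C_\alpha|}\int_{C_\alpha}\Pi_\alpha f\big(B_\alpha^{-1}(z+e^xj)\big)\,dz\Big)_\alpha,\qquad x>x_0 .
\]
Conversely, given $u:(x_0,\infty)\to W$, let $Ju$ be the automorphic function that equals $e^xu_\alpha(x)$ on the horoball of level $x_0$ at $\zeta_\alpha$ and vanishes on $\HH_{x_0}$. Then $J$ maps $L^2((x_0,\infty),W)$ isometrically into $\hil$, and $J^*f=u_f$. On functions of $x$ alone, $\Delta=-\partial_x^2+2\partial_x$. Hence, for $u$ vanishing near $x_0$,
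\begin{equation}\label{eqJ}
AJu=-Ju'',\qquad u_{Af}=-u_f'',\qquad q(f,Ju)=\int\langle u_f',u'\rangle\,dx .
\end{equation}
The first two identities hold for distributions. The third holds for $f\in\Q$ and compactly supported $u$ of Sobolev class $H^1$. Note that $u_f$ is locally of class $H^1$, and so continuous, when $f\in\Q$.

\subsection{The Eisenstein series}\label{secEis}
For $v\in W$ and $\R(s)>1$ put
\[
E(P,s,v)=\sum_\alpha\ \sum_{M\in\Gamma_\alpha\backslash\Gamma}r(B_\alpha MP)^{1+s}\chi(M)^{-1}v_\alpha .
\]
Each inner sum is majorized by a scalar Eisenstein series. In this half-plane the scalar series converges locally uniformly, and it is bounded once the term $r^{1+s}$ is removed in its own cusp \cite[Chapter 3]{EGM}. So $(A+s^2)E=0$, and $E-J(e^{sx}v)$ is bounded. By \eqref{eqJ} the constant term has the form
\[
u_E(x)=e^{sx}v+e^{-sx}\smat(s)v .
\]
This defines the \emph{scattering matrix} $\smat(s):W\to W$ for $\R(s)>1$. We write $\phi(s)=\det\smat(s)$.

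\subsection{Point-pair invariants}\label{secPair}
Let $g$ be smooth, even and supported in $[-\rho,\rho]$. Put
\[
H(t)=\int_\RR g(x)e^{itx}dx,\qquad \Phi(\cosh x)=-\frac{g'(x)}{2\pi\sinh x}.
\]
The last quotient is smooth and even in $x$, so $\Phi$ is smooth on $[1,\infty)$. Polar coordinates give
\begin{equation}\label{eqAbel}
\int_\CC\Phi\big(\cosh x+\tfrac12|w|^2\big)\,dw=g(x).
\end{equation}
Let $Kf(P)=\int_{\HH}\Phi(\delta(P,Q))f(Q)\,dv(Q)$. By Schur's test $K$ is bounded on $\hil$, where it has the continuous kernel
\[
K_\Gamma(P,Q)=\sum_{M\in\Gamma}\chi(M)\,\Phi(\delta(P,MQ)).
\]
By \eqref{eqDelta} and \eqref{eqAbel}, $K$ takes the function $e^xu(x)$ on $\HH$ to $e^x(g*u)(x)$. Consequently
\begin{equation}\label{eqK}
KJu=J(g*u)\ \text{ if $u=0$ for $x<x_0+\rho$},\qquad Kf=H(t)f\ \text{ if $Af=t^2f$}.
\end{equation}
The second identity uses Selberg's principle (\cite{Selberg}, \cite[\S3.5]{EGM}): $K$ multiplies every eigenfunction of $\Delta$ on $\HH$ by a number that depends only on the eigenvalue. The number is found by taking $f=r^{1+it}$.

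\subsection{Two facts from operator theory}
\emph{Mercer's theorem.} Let $U\subset\HH$ be open. A bounded non-negative operator on $L^2(U,V)$ with a continuous kernel $F$ has trace $\int_U\tr F(P,P)\,dv$, whether finite or infinite.\footnote{Exhaust $U$ by compact sets and apply the usual form of the theorem to each. We take $U$ to be the interior of a fundamental polyhedron.}

\emph{Rellich's theorem} \cite[Theorem II.1.10]{Kato}. If a unitary matrix depends real-analytically on $t\in\RR$, then its eigenvalues, with multiplicity, can be labelled so as to be real-analytic in $t$.

\section{The Cut-Off Laplacian}\label{secCut}

Composing every $B_\alpha$ with the same dilation multiplies all heights by a constant $e^c$, and multiplies $\smat(s)$ by $e^{2cs}$. In this section we use this freedom to arrange that $x_0=-1$.

\subsection{Definition and discreteness}
For $a\ge0$ put
\[
f^a=f-J(\one_{x>a}u_f),\qquad \hil_a=\{f\in\hil:f^a=f\},\qquad\Q_a=\Q\cap\hil_a .
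\]
On $\hil$, the map $f\mapsto f^a$ is the orthogonal projection onto $\hil_a$. It sends the functions in $C_c^\infty$ that vanish near the level $a$ into $\Q_a$, so $\Q_a$ is dense in $\hil_a$. Let $A_a\ge-1$ be the self-adjoint operator on $\hil_a$ defined by the closed form $q|_{\Q_a}$. For $t\ge0$, let $n_a(t)$ and $n(t)$ be the numbers of eigenvalues $\le t^2$ of $A_a$ and $A$, counted with multiplicity.

\begin{lem}\label{lemDiscrete}
(1) The operator $A_a$ has compact resolvent.

(2) For all $a,t\ge0$ we have $|n_a(t)-kat/\pi-n_0(t)|\le k$.

(3) The operator $A$ has a finite number $p$ of negative eigenvalues. For large $a$ the operator $A_a$ also has exactly $p$, and they tend to those of $A$ as $a\to\infty$.
\end{lem}

\begin{proof}
(1) Let $f\in\Q_a$. On a cross-section $C_\alpha$ at height $r>e^a$, the function $f$ is orthogonal to $V_\alpha$, which is the kernel of the flat Laplacian on equivariant functions. Since $C_\alpha$ is compact,
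\[
\int_{C_\alpha}|f|^2dz\le C\int_{C_\alpha}|\nabla_zf|^2dz\le Cr^{-2}\int_{C_\alpha}|\nabla f|^2dz .
\]
So for $b\geq a$, the integral of $|f|^2$ outside $X_b$ is at most $Ce^{-2b}\|\nabla f\|^2$. By Rellich's lemma the inclusion $\Q_a\subset\hil_a$ is compact.

(2) The condition $u_f(0)=0$ defines a subspace of codimension at most $k$ in $\Q_a$. This subspace is $\Q_0\oplus JH_0^1((0,a),W)$, and by \eqref{eqJ} the sum is orthogonal for $q$ as well as for the inner product. On the second summand the eigenvalues are $(\pi j/a)^2$, $j\ge1$, each with multiplicity $k$. By min-max,
$0\le n_a(t)-n_0(t)-k\lfloor at/\pi\rfloor\le k$.

(3) The spaces $\Q_a$ increase with $a$, and their union contains $C_c^\infty$. Hence the $j$-th eigenvalue of $A_a$ decreases to the $j$-th min-max value of $A$. By (2) with $t=0$, only finitely many of these limits are negative. They are therefore exactly the negative eigenvalues of $A$.
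\end{proof}

\subsection{Maa\ss{} forms}
For $s\in\CC$ let $\M_s$ be the space of smooth automorphic $f$ with $(A+s^2)f=0$ and $f^0\in\hil$. The constant term of such an $f$ solves $u''=s^2u$.

\begin{lem}\label{lemGlue}
(1) If $(A_a+s^2)y=w$, there is an automorphic $\tilde y$ such that $(A+s^2)\tilde y=w$ as distributions, $\tilde y^a=y$, and $u_{\tilde y}$ is continuous and vanishes at $a$.

(2) The map $f\mapsto f^a$ is a bijection from $\{f\in\M_s:u_f(a)=0\}$ onto $\ker(A_a+s^2)$.

(3) If $f_1,f_2\in\M_s$ have constant terms $u_1,u_2$, then\footnote{This form of Green's identity is all that we need of the Maa\ss--Selberg relations.}
\begin{equation}\label{eqGreen}
(s^2-\bar s^2)\langle f_1^0,f_2^0\rangle=\langle u_1'(0),u_2(0)\rangle-\langle u_1(0),u_2'(0)\rangle .
\end{equation}
\end{lem}

\begin{proof}
(1) The functional $\ell(\xi)=q(y,\xi)+\langle s^2y-w,\xi\rangle$ vanishes on $\Q_a$. If $\xi\in C_c^\infty$ and $u_\xi(a)=0$, then $\xi^a\in\Q_a$, and $\ell(\xi-\xi^a)=0$ by \eqref{eqJ}; so $\ell(\xi)=0$. Hence there is a $c\in W$ with $\ell(\xi)=\langle c,u_\xi(a)\rangle$ for all $\xi\in C_c^\infty$. In other words, $(A+s^2)y=w+J(c\,\delta_a)$, where $\delta_a$ is the Dirac mass. By \eqref{eqJ} we may take
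\[
\tilde y=y+J\Big(\one_{x>a}\frac{\sinh s(x-a)}{s}\,c\Big).
\]
Here and below, such quotients are defined at $s=0$ by continuity.

(2) Let $\beta(x)$ be smooth and real, equal to $0$ for $x\le a+1$ and to $1$ for large $x$. For $f\in\M_s$ put $f_\beta=f-J(\beta u_f)$. Then $f_\beta\in\hil$ and $(A+s^2)f_\beta\in C_c^\infty$, so $f_\beta$ is in the domain of $A$. If $u_f(a)=0$, it follows that
\[
f^a=f_\beta-J\big(\one_{x>a}(1-\beta)u_f\big)\in\Q_a .
\]
By \eqref{eqJ}, $q(f^a,\xi)+s^2\langle f^a,\xi\rangle=\langle u_f'(a),u_\xi(a)\rangle$ for $\xi\in C_c^\infty$, and by density for $\xi\in\Q$. The right side vanishes on $\Q_a$, so $f^a\in\ker(A_a+s^2)$. The map is injective because $u_f$ is determined by its values on $(-1,a)$. It is surjective by (1) and elliptic regularity.

(3) Write out $\langle A(f_1)_\beta,(f_2)_\beta\rangle-\langle (f_1)_\beta,A(f_2)_\beta\rangle=0$ according to $\hil=\hil_0\oplus\hil_0^\perp$. With $U_i=(1-\beta)u_i$ it reads
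\[
(\bar s^2-s^2)\langle f_1^0,f_2^0\rangle+\int_0^\infty\big(\langle U_1,U_2''\rangle-\langle U_1'',U_2\rangle\big)\,dx=0 .
\]
Now integrate by parts.
\end{proof}

\subsection{The scattering matrix}\label{secScat}

\begin{prop}\label{propScat}
(1) The matrix $\smat(s)$ continues meromorphically to $\CC$. There is a closed discrete set $\Sigma\ni0$ such that, for $s\notin\Sigma$,
\[
\{u_f:f\in\M_s\}=\{e^{sx}v+e^{-sx}\smat(s)v: v\in W\}.
\]

(2) We have $\smat(s)\smat(-s)=1$. On the imaginary axis $\smat$ is regular and unitary.

(3) For $t>0$ the number $\frac{\phi'}{\phi}(it)$ is real and at most $k/t$.
\end{prop}

\begin{proof}
(1) Suppose that $s\ne0$ and that $-s^2$ is not an eigenvalue of $A_0$. Take a smooth $\beta_0(x)$ equal to $0$ for $x\le-\frac23$ and to $1$ for $x\ge-\frac13$. For $v\in W$, the function $w=(A+s^2)J(\beta_0e^{sx}v)$ lies in $\hil_0$ and is entire in $s$. Put
\[
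y=(A_0+s^2)^{-1}w,\qquad f=J(\beta_0e^{sx}v)-\tilde y .
\]
Then $f\in\M_s$ and $u_f(0)=v$. By Lemma~\ref{lemGlue}(2), no other element of $\M_s$ has this property. Write
\[
u_f(x)=e^{sx}Y(s)v+e^{-sx}(1-Y(s))v .
\]
On $(-\frac13,0)$ we have $u_y=2\sinh(sx)(1-Y(s))v$. The resolvent of $A_0$ is meromorphic by Lemma~\ref{lemDiscrete}(1), so the matrix $Y(s)$ is meromorphic on $\CC$.

If $\R(s)>1$, then $f-E(\cdot,s,Y(s)v)$ lies in $\hil$ and is annihilated by $A+s^2$. It vanishes because $-s^2\notin[-1,\infty)$. Hence $1-Y=\smat Y$. So $Y$ is invertible there, and $\smat=Y^{-1}-1$ gives the continuation. Let $\Sigma$ consist of the points excluded at the start and the zeros of $\det Y$.

(2) The functional equation follows from (1) and $\M_s=\M_{-s}$. Let $s=\sigma+it\notin\Sigma$ and $v_1=\smat(s)v$, and choose $f\in\M_s$ with $u_f=e^{sx}v+e^{-sx}v_1$. For $f_1=f_2=f$, equation \eqref{eqGreen} becomes
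\begin{equation}\label{eqFlux}
2\sigma t\,\|f^0\|^2=t\big(|v|^2-|v_1|^2\big)+2\sigma\I\langle v,v_1\rangle .
\end{equation}
Taking $\sigma=0$ shows that $\smat(it)$ is unitary for $it\notin\Sigma$. Being bounded along the axis, $\smat$ has no pole on it.

(3) The number is real because $|\phi(it)|=1$. For $\sigma,t>0$, equation \eqref{eqFlux} gives $|v_1|^2-|v|^2\le2(\sigma/t)|v||v_1|$, and so $|v_1|\le e^{\sigma/t}|v|$. Thus $\log|\phi(\sigma+it)|\le k\sigma/t$, with equality at $\sigma=0$. Differentiate at $\sigma=0$.
\end{proof}

By Rellich's theorem the eigenvalues of $-\smat(it)$ are $e^{-2\pi i\theta_j(t)}$, $1\le j\le k$, with $\theta_j$ real and analytic on $\RR$. Since $\smat(0)^2=1$, we may take $\theta_j(0)\in\{0,\frac12\}$. The value $\frac12$ corresponds to the eigenvalue $+1$ of $\smat(0)$. So $\Theta=\sum_j\theta_j$ satisfies
\begin{equation}\label{eqTheta}
\Theta(0)=\frac{k+\tr\smat(0)}4,\qquad\Theta'(t)=-\frac1{2\pi}\frac{\phi'}{\phi}(it).
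\end{equation}
The functional equation shows that $\Theta'$ is even.

\subsection{Counting the eigenvalues}
For a function $F$ of $a$, write $\Mean F=\lim_{R\to\infty}R^{-1}\int_R^{2R}F(a)\,da$.

\begin{prop}\label{propCount}
Fix $t>0$. For all large $a$ outside a countable set,
\[
n_a(t)=n(t)+\sum_{j=1}^k\Big\lfloor\frac{at}\pi+\theta_j(t)\Big\rfloor .
\]
Consequently
\begin{equation}\label{eqMean}
\Mean\Big(n_a(t)-\frac{kat}\pi\Big)=n(t)+\Theta(t)-\frac k2 .
\end{equation}
\end{prop}

\begin{proof}
By Lemma~\ref{lemDiscrete}(3), negative eigenvalues contribute equally to $n_a(t)$ and $n(t)$ for large $a$. Let $\tau\ge0$. No non-zero solution of $u''=-\tau^2u$ is square-integrable, so $\ker(A-\tau^2)=\{f\in\M_{i\tau}:u_f=0\}$. By Lemma~\ref{lemGlue}(2),
\begin{equation}\label{eqMult}
\dim\ker(A_a-\tau^2)=\dim\ker(A-\tau^2)+e_a(\tau),
\end{equation}
where $e_a(\tau)=\dim\{u_f:f\in\M_{i\tau},\ u_f(a)=0\}$. If $i\tau\notin\Sigma$, Proposition~\ref{propScat}(1) gives $e_a(\tau)=\dim\ker(e^{2ia\tau}+\smat(i\tau))$, that is,
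\begin{equation}\label{eqQuant}
e_a(\tau)=\#\{j: a\tau/\pi+\theta_j(\tau)\in\ZZ\}.
\end{equation}

The points of $\Sigma$ can be avoided. Fix any $\tau\ge0$. A constant term that vanishes at $a$ has the form $v\,\tau^{-1}\sin\tau(x-a)$. For two of these, with data $(v_1,a_1)$ and $(v_2,a_2)$, equation \eqref{eqGreen} gives
\[
\langle v_1,v_2\rangle\,\tau^{-1}\sin\tau(a_1-a_2)=0 .
\]
Since $W$ contains at most $k$ pairwise orthogonal non-zero vectors, $e_a(\tau)\ne0$ for only countably many $a$. If $\tau>0$, the right side of \eqref{eqQuant} is also non-zero for only countably many $a$. As $\Sigma$ is countable, we may discard countably many $a$ and assume that $e_a(0)=0$ and that \eqref{eqQuant} holds for every $\tau>0$.

For large $a$, the function $a\tau/\pi+\theta_j(\tau)$ is strictly increasing on $[0,t]$, and it starts in $[0,1)$. So it takes exactly $\lfloor at/\pi+\theta_j(t)\rfloor$ integer values on $(0,t]$. This proves the first formula. The second follows because the periodic function $\lfloor y\rfloor-y$ has mean $-\frac12$.
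\end{proof}

\section{The Selberg Trace Formula}

\subsection{Statement of the theorem}

\begin{thm}[Selberg Trace Formula]\label{thmMain}
Let $\Gamma$ be a cofinite Kleinian group and $\chi$ a unitary representation of $\Gamma$ on a finite-dimensional space $V$. Suppose that, for some $\epsilon>0$, the even function $H(t)=h(1+t^2)$ is holomorphic and $O((1+|t|)^{-3-\epsilon})$ in the strip $|\I(t)|<1+\epsilon$. Put $g(x)=\frac1{2\pi}\int_\RR H(t)e^{-itx}dt$. Then the eigenvalues $\lambda_m$ of $\Delta$, counted with multiplicity, satisfy
\begin{equation}\label{eqMain}
\sum_mh(\lambda_m)=-\frac{h(1)\tr\smat(0)}4+\frac1{4\pi}\int_\RR H(t)\frac{\phi'}{\phi}(it)\,dt+\mathcal G(g),
\end{equation}
where
\begin{align*}
\mathcal G(g)={}&\frac{\vol(\Gamma\backslash\HH)\dim V}{4\pi^2}\int_\RR H(t)t^2dt\\
&+\sum_{\{R\}\,\mathrm{nce}}\frac{\tr\chi(R)\log N(T_0)}{|\E(R)|\,D(R)}\,g(0)
+\sum_{\{T\}\,\mathrm{lox}}\frac{\tr\chi(T)\log N(T_0)}{|\E(T)|\,D(T)}\,g(\log N(T))\\
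&+\sum_{\{R\}\,\mathrm{ce}}\frac{\tr\chi(R)}{|\cen(R)|\,D(R)}\Big(2g(0)\log|c(R)|+\int_0^\infty\frac{g(x)\sinh x\,dx}{\cosh x-1+\frac12D(R)}\Big)\\
&+\sum_{\alpha=1}^\kappa\frac{l_\alpha}{m_\alpha}\Big(\frac{h(1)}4+g(0)\Big(\frac{\eta_{\Lambda_\alpha}}2-\gamma\Big)-\frac1{2\pi}\int_\RR H(t)\Psi(1+it)\,dt\Big)\\
&+\sum_{\alpha=1}^\kappa\frac{g(0)}{m_\alpha}\,\frac{|\Lambda_\alpha|}{2\pi}\sum_{j=l_\alpha+1}^{\dim V}L(\Lambda_\alpha,\psi_{j\alpha}).
\end{align*}
All the displayed sums and integrals converge absolutely.
\end{thm}

The sums marked nce, lox and ce run over the conjugacy classes of elliptic elements that fix no cusp, of loxodromic (including hyperbolic) elements, and of elliptic elements that fix a cusp. Any such element $T$ is conjugate in $\PSL(2,\CC)$ to $\operatorname{diag}(a(T),a(T)^{-1})$ with $|a(T)|\ge1$, and we put
\[
N(T)=|a(T)|^2,\qquad D(T)=|a(T)-a(T)^{-1}|^2 .
\]
For a rotation through the angle $\vartheta$ this gives $D=4\sin^2(\vartheta/2)$. We write $\cen(T)$ for the centralizer of $T$ in $\Gamma$, $\E(T)$ for a finite subgroup of $\cen(T)$ of largest order, and $T_0$ for a loxodromic element of $\cen(T)$ of least norm.

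If $R\in\Gamma_\alpha$ is elliptic, we shall see that its second fixed point is a cusp $M\zeta_{\alpha'}$ with $M\in\Gamma$. Then $c(R)$ is the lower left entry of $B_\alpha MB_{\alpha'}^{-1}$. The $\psi_{j\alpha}$ are the non-trivial characters of $\Lambda_\alpha$ that occur in $\chi$, listed with multiplicity. The constants $\eta_\Lambda$ and $L(\Lambda,\psi)$ are defined in Lemma~\ref{lemLattice}. Finally, $\gamma$ is Euler's constant and $\Psi$ is the digamma function.

\begin{rem}
This is the theorem of \cite{Thesis}, with a narrower strip allowed and with the cuspidal elliptic constants given for any number of cusps. We have corrected two slips in the printed statement. First, the decay exponent of $h(1+t^2)$ lacks a minus sign there; the hypotheses are to be read in the variable $t$. Second, the factor $|\Lambda_\alpha|/2\pi$ is missing there from the last term.\footnote{In \cite{Thesis} the area of the lattice is dropped at the end of the computation, and $\int_1^\infty\Phi$ is taken to be $g(0)$ instead of $g(0)/2\pi$. As a check, suppose that $m_\alpha=1$ and $l_\alpha=0$. Rescaling $\Lambda_\alpha$ then affects no other term, and it is the product $|\Lambda_\alpha|L(\Lambda_\alpha,\psi)$ that is invariant under scaling.}
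\end{rem}

Until the last step of the proof, $g$ is smooth, even and supported in $[-\rho,\rho]$, as in \S\ref{secPair}. Disjointness of the horoballs has the following consequence.
\begin{equation}\label{eqThin}
\parbox{0.82\textwidth}{If $P$ lies in a horoball of level $x_0+\rho$, and $M\in\Gamma$ satisfies $d(P,MP)\le\rho$, then $M$ fixes the cusp of that horoball.}
\end{equation}
Indeed, if the cusp is $\zeta$, then $MP$ lies in the horoballs of level $x_0$ at both $\zeta$ and $M\zeta$.

\subsection{The spectral trace}\label{secSpec}

\begin{lem}\label{lemFinitePart}
The following limit exists:
\[
I(g)=\lim_{b\to\infty}\Big(\int_{X_b}\tr K_\Gamma(P,P)\,dv-k\,b\,g(0)\Big).
\]
\end{lem}

\begin{proof}
Let $M_1,\dots,M_{m_\alpha}$ represent $\Gamma'_\alpha\backslash\Gamma_\alpha$. High in the cusp $\zeta_\alpha$, \eqref{eqThin} gives
\[
K_\Gamma(P,P)=\sum_i\sum_{\mu\in\Lambda_\alpha}\Phi\Big(1+\frac{|M_iz-z+\mu|^2}{2r^2}\Big)\chi(\mu)\chi(M_i).
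\]
Diagonalize $\chi$ on $\Lambda_\alpha$ and apply Poisson summation in $\mu$. The frequency zero occurs only for the trivial character. By \eqref{eqAbel}, the inner sum is therefore $r^2g(0)|\Lambda_\alpha|^{-1}\Pi'_\alpha\chi(M_i)+O(1)$, uniformly in $z$. Averaging over the finite group $\Gamma_\alpha/\Gamma'_\alpha$, which acts on $V'_\alpha$, gives $\sum_i\Pi'_\alpha\chi(M_i)=m_\alpha\Pi_\alpha$. So
\[
\tr K_\Gamma(P,P)=r^2g(0)k_\alpha/|C_\alpha|+O(1).
\]
The main term integrates to $k_\alpha b\,g(0)$ plus a constant. The remainder is integrable because the volume is finite.
\end{proof}

Call $g$ a \emph{square} if $g=g_1*g_1$ with $g_1$ real, even, smooth and compactly supported. In that case $H\ge0$ on $\RR\cup i\RR$.

\begin{prop}\label{propTrace}
Suppose that $x_0=-1$, that $g$ is a square, and that $a>\rho$. Then the eigenvalues $t_j(a)^2$ of $A_a$ satisfy
\[
\sum_jH(t_j(a))=I(g)+k\,a\,g(0)-\frac k4H(0).
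\]
\end{prop}

\begin{proof}
Let $G$ be the operator on $L^2((-1,\infty),W)$ with the scalar kernel
\[
G(x,y)=g\big(2\max(a,x,y)-x-y\big)=
\begin{cases}g(2a-x-y),&x,y\le a,\\ g(x-y),&\text{otherwise.}\end{cases}
\]
This kernel is continuous and bounded. It vanishes unless $|x-y|\le\rho$ and $x,y\ge a-\rho$. So $K_a=K-JGJ^*$ is a bounded operator on $\hil$ with a continuous kernel.

If $u$ is supported in $x\ge a$, then $Gu=g*u$, and $K_aJu=0$ by \eqref{eqK}. Thus $K_a$ vanishes on $\hil_a^\perp$.

Next take an eigenfunction of $A_a$ with eigenvalue $t^2$. By Lemma~\ref{lemGlue}(2) it equals $f^a$, where $f\in\M_{it}$ and $u=u_f$ vanishes at $a$. Since $u''=-t^2u$, the function $u$ is odd about $a$, and $g*u=H(t)u$. Write $u=u_-+u_+$, where $u_+=\one_{x>a}u$. For $x<a$, oddness gives $Gu_-=-g*u_+$. For $x>a$ we have $Gu_-=g*u_-=H(t)u-g*u_+$. In both cases $Gu_-=H(t)u_+-g*u_+$. So by \eqref{eqK},
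\[
K_af^a=\big(H(t)f-J(g*u_+)\big)-J\big(H(t)u_+-g*u_+\big)=H(t)f^a .
\]

Hence $K_a$ is non-negative, with trace $\sum_jH(t_j(a))$. In the cusp $\zeta_\alpha$, the kernel of $JGJ^*$ is $e^{x+y}G(x,y)\Pi_\alpha/|C_\alpha|$. By Mercer's theorem the trace of $K_a$ also equals
\[
\lim_{b\to\infty}\Big(\int_{X_b}\tr K_\Gamma(P,P)\,dv-k\int_{-1}^bG(x,x)\,dx\Big).
\]
The last integral is $\frac14H(0)+(b-a)g(0)$.
\end{proof}

\subsection{Lattice sums}
For a unitary character $\psi$ of a lattice $\Lambda\subset\CC$, put
\[
Z(R,\psi)=\sum_{\mu\in\Lambda,\ 0<|\mu|\le R}\psi(\mu)|\mu|^{-2}.
\]

\begin{lem}\label{lemLattice}
There are constants $\eta_\Lambda$ and $L(\Lambda,\psi)$ such that, for all $R>0$,
\[
Z(R,1)=\frac{2\pi}{|\Lambda|}\Big(\log R+\frac{\eta_\Lambda}2\Big)+O(R^{-1}),\qquad
Z(R,\psi)=L(\Lambda,\psi)+O(R^{-1})\quad(\psi\ne1).
\]
\end{lem}

\begin{proof}
Only large $R$ needs proof. For $R'>R$, let $F(z)=|z|^{-2}$ on $R<|z|\le R'$ and $F=0$ elsewhere. For fixed $d>0$ we have, uniformly in $R'$,
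\[
\sum_{\mu\in\Lambda}\ \sup_{|z|\le d}|F(\mu+z)-F(\mu)|=O(R^{-1}).
\]
Indeed, the $O(R)$ points within distance $d$ of the inner circle contribute $O(R^{-2})$ each, and likewise for the outer circle with $R'$ in place of $R$. The other points of the annulus contribute $O(|\mu|^{-3})$ each.

It follows that $\sum F(\mu)=|\Lambda|^{-1}\int F+O(R^{-1})$, where $\int F=2\pi\log(R'/R)$. If $\psi(\mu_0)\ne1$, it also follows that
\[
(1-\psi(\mu_0))\sum\psi(\mu)F(\mu)=\sum\psi(\mu)\big(F(\mu)-F(\mu-\mu_0)\big)=O(R^{-1}).
\]
Cauchy's criterion gives both claims.
\end{proof}

\subsection{The explicit trace}\label{secExplicit}

\begin{prop}\label{propGeo}
For smooth, even, compactly supported $g$, the expression $\mathcal G(g)$ has finitely many non-zero terms, and $I(g)=\mathcal G(g)$.
\end{prop}

\begin{proof}
Let $b\ge x_0+\rho$. We show that $\int_{X_b}\tr K_\Gamma(P,P)\,dv=Cb+\mathcal G(g)+o(1)$ for some constant $C$. Lemma~\ref{lemFinitePart} then forces $C=kg(0)$ and $I(g)=\mathcal G(g)$.

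By unfolding, the conjugacy class of $T$ contributes $\tr\chi(T)$ times
\[
O_b(T)=\int_{\cen(T)\backslash\HH_b}\Phi(\delta(P,TP))\,dv .
\]
By \eqref{eqThin}, only the horoballs at cusps fixed by $T$ need be removed from $\HH$ in this integral. The identity gives the first term of $\mathcal G(g)$ in the limit, because $\Phi(1)=-g''(0)/2\pi=(4\pi^2)^{-1}\int H(t)t^2dt$.

Choose a compact set whose $\Gamma$-translates cover $\HH_b$. Only finitely many elements of $\Gamma$ move one of its points by at most $\rho$. Therefore the set
\begin{equation}\label{eqSet}
\{P\in\HH_b:d(P,TP)\le\rho\}
\end{equation}
is compact modulo $\cen(T)$, and it is empty for all but finitely many classes. Every complete geodesic meets $\HH_b$. So there are finitely many elliptic classes, and finitely many loxodromic classes with $\log N(T)\le\rho$. The other loxodromic classes contribute nothing to either side.

Let $T$ belong to one of these finitely many classes. Move the ends of its axis to $0$ and $\infty$, and put $w=z/r$. Then
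\begin{equation}\label{eqAxis}
\delta(P,TP)=\cosh\log N(T)+\tfrac12D(T)|w|^2,\qquad dv=dw\,\frac{dr}r .
\end{equation}
The subgroup $\cen^+\subset\cen(T)$ that fixes both ends has index at most two. It is a discrete group of diagonal matrices.

\smallskip
\emph{The loxodromic and non-cuspidal elliptic elements.}
Here $T$ fixes no cusp. By \eqref{eqThin} its axis lies in the set \eqref{eqSet}, so $\cen^+$ acts cocompactly on the axis. Hence $\cen^+$ is the product of $\langle T_0\rangle$ and a finite group of rotations. An element of $\cen(T)\setminus\cen^+$, if there is one, is a half-turn that normalizes this finite group. In either case $[\cen(T):\langle T_0\rangle]=|\E(T)|$. Integrating over $1\le r<N(T_0)$ and using \eqref{eqAbel}, we get
\[
O_b(T)=\frac{\log N(T_0)}{|\E(T)|\,D(T)}\,g(\log N(T)).
\]

\smallskip
\emph{The cuspidal elliptic elements.}
Let $T=R\in\Gamma_\alpha$. Now $\cen^+$ preserves the height at $\zeta_\alpha$, so it fixes the axis pointwise and is finite. Thus the set \eqref{eqSet} is compact. The far end of the axis must then lie in a horoball, so the second fixed point is a cusp.

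Use the coordinates of $\zeta_\alpha$, translated so that this second cusp is $0$, and write $c=c(R)$, $D=D(R)$. The height at the second cusp is $r|c|^{-2}(|z|^2+r^2)^{-1}$. Removing the two horoballs leaves the region
\[
e^{-b}|c|^{-2}(1+|w|^2)^{-1}\le r\le e^b .
\]
Integrate over $r$, and substitute $\cosh x=1+\frac12D|w|^2$. By \eqref{eqAxis},
\begin{align*}
|\cen(R)|\,D\cdot O_b(R)&=-\int_0^\infty g'(x)\Big(2b+2\log|c|+\log\Big(1+\frac{2(\cosh x-1)}D\Big)\Big)dx\\
&=2g(0)\,(b+\log|c|)+\int_0^\infty\frac{g(x)\sinh x\,dx}{\cosh x-1+\frac12D}.
\end{align*}

\smallskip
\emph{The parabolic elements.}
Each of these fixes exactly one cusp. Those that fix a cusp equivalent to $\zeta_\alpha$ unfold together to an integral over $C_\alpha\times(0,e^b]$. A character $\psi$ of $\Lambda_\alpha$ occurring in $\chi$ contributes
\[
|C_\alpha|\sum_{\mu\ne0}\psi(\mu)\int_0^{e^b}\Phi\Big(1+\frac{|\mu|^2}{2r^2}\Big)\frac{dr}{r^3}
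=-\frac{|\Lambda_\alpha|}{2\pi m_\alpha}\int_0^\infty g'(x)\,Z\big(2e^b\sinh\tfrac x2,\psi\big)\,dx,
\]
by the substitution $|\mu|/r=2\sinh\frac x2$. Apply Lemma~\ref{lemLattice}. Since $g'(0)=0$, its error term contributes $O(e^{-b})$. A non-trivial $\psi$ therefore gives its term in the last line of $\mathcal G(g)$. Each of the $l_\alpha$ trivial characters gives
\[
\frac1{m_\alpha}\Big(g(0)\Big(b+\frac{\eta_{\Lambda_\alpha}}2\Big)-\int_0^\infty g'(x)\log\big(2\sinh\tfrac x2\big)\,dx\Big)+o(1).
\]
Insert $\log(2\sinh\frac x2)=\frac x2-\sum_{n\ge1}e^{-nx}/n$ and $g'(x)=-\frac1{2\pi}\int H(t)\,t\sin(tx)\,dt$. This yields
\[
-\int_0^\infty g'(x)\log\big(2\sinh\tfrac x2\big)\,dx=\frac{H(0)}4-\frac1{2\pi}\int_\RR H(t)\sum_{n\ge1}\frac{t^2}{n(n^2+t^2)}\,dt .
\]
The series equals $\gamma+\R\Psi(1+it)$, and $\I\Psi(1+it)$ is odd in $t$. We obtain the remaining line of $\mathcal G(g)$.
\end{proof}

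\subsection{Completion of the proof}
In the first two steps we take $x_0=-1$.

\smallskip
\emph{Step 1: a growth bound.} We claim that, as $T\to\infty$,
\begin{equation}\label{eqWeyl}
n_0(T)+n(T)+\int_0^T|\Theta'(t)|\,dt=O(T^3).
\end{equation}
Fix a square $g$ with $H(0)>0$, and fix $a>\rho$. For $T\geq1$ apply Proposition~\ref{propTrace} to the square $Tg(Tx)$, whose transform is $H(t/T)$. By Proposition~\ref{propGeo} and inspection of $\mathcal G$,
\[
\sum_jH(t_j(a)/T)=O(T^3).
\]
The terms are non-negative, and they are bounded away from zero when $|t_j(a)|/T$ is small. So $n_0(T)\le n_a(T)=O(T^3)$. By \eqref{eqMult}, $n(T)\le n_0(T)+p$. Then \eqref{eqMean} and Lemma~\ref{lemDiscrete}(2) give $\Theta(T)=O(T^3)$. Finally, Proposition~\ref{propScat}(3) gives $|\Theta'(t)|\le\Theta'(t)+k/\pi$ for $t\ge1$. This proves \eqref{eqWeyl}.

\smallskip
\emph{Step 2: averaging.} Let $g$ be a square, and list the eigenvalues of $A_a$ in increasing order. For large $a$,
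\[
\sum_jH(t_j(a))=\sum_{j\le p}\big(H(t_j(a))-H(0)\big)-\int_0^\infty H'(t)\,n_a(t)\,dt .
\]
The same identity holds for the eigenvalues $t_j^2$ of $A$, with $n$ in place of $n_a$. Since $-\int_0^\infty tH'(t)\,dt=\pi g(0)$, Proposition~\ref{propTrace} becomes
\[
I(g)-\frac k4H(0)=\sum_{j\le p}\big(H(t_j(a))-H(0)\big)-\int_0^\infty H'(t)\Big(n_a(t)-\frac{kat}\pi\Big)dt .
\]
Take the mean over $a$. The finite sum converges by Lemma~\ref{lemDiscrete}(3). By Lemma~\ref{lemDiscrete}(2), the integrand is dominated by $|H'(t)|(n_0(t)+k)$, which is integrable by Step 1. So we may use \eqref{eqMean} under the integral sign, and we find
\[
I(g)-\frac k4H(0)=\sum_mh(\lambda_m)-\int_0^\infty H'(t)\Big(\Theta(t)-\frac k2\Big)dt .
\]
Integration by parts and \eqref{eqTheta} give
\begin{equation}\label{eqSpectralSide}
I(g)=\sum_mh(\lambda_m)+\frac{H(0)\tr\smat(0)}4-\frac1{4\pi}\int_\RR H(t)\frac{\phi'}{\phi}(it)\,dt .
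\end{equation}

Multiplying all heights by $e^c$ replaces $X_b$ by $X_{b-c}$ and adds $2ck$ to $\phi'/\phi$. This subtracts $ckg(0)$ from each side of \eqref{eqSpectralSide}. So that identity holds for every choice of the $B_\alpha$. With Proposition~\ref{propGeo} it proves \eqref{eqMain} for squares. By polarization and linearity, \eqref{eqMain} holds for $g=g_1*g_2$ whenever $g_1,g_2\in C_c^\infty(\RR)$ are even.

\smallskip
\emph{Step 3: general test functions.} Fix an even $\omega\in C_c^\infty(\RR)$ with $\omega\ge0$ and $\omega(0)=\int\omega=1$, and let $\hat\omega$ be its Fourier transform.

We first bound the loxodromic terms. For $y\ge0$ apply \eqref{eqMain}, with the trivial representation, to $(\omega*\omega)(x-y)+(\omega*\omega)(x+y)$. This function is covered by Step 2, and its transform is $2\cos(ty)\hat\omega(t)^2$. Since $|\I(t_j)|\le1$, everything other than the loxodromic sum is $O(e^y)$. The loxodromic terms are non-negative, and $\omega*\omega$ is positive near $0$. Hence
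\begin{equation}\label{eqLox}
\sum_{\{T\}\,\mathrm{lox},\ \log N(T)\le y}\frac{\log N(T_0)}{|\E(T)|\,D(T)}=O(e^y).
\end{equation}

Now let $H$ be as in the theorem. A contour shift gives $g(x)=O(e^{-(1+\epsilon/2)|x|})$. For $\nu\ge1$ put $\omega_\nu(x)=\nu\omega(\nu x)$ and
\[
g_\nu=\big(g\cdot\omega(\cdot/\nu)\big)*\omega_\nu*\omega_\nu .
\]
Step 2 applies to $g_\nu$. For real $t$ its transform is
\[
H_\nu(t)=\frac{\hat\omega(t/\nu)^2}{2\pi}\int_\RR H(t-\tau/\nu)\,\hat\omega(\tau)\,d\tau .
\]
We have $1+|t|\le(1+|t-\tau/\nu|)(1+|\tau|)$, and $\hat\omega$ decays rapidly. So on the real line, uniformly in $\nu$,
\[
g_\nu(x)=O\big(e^{-(1+\epsilon/2)|x|}\big),\qquad H_\nu(t)=O\big((1+|t|)^{-3-\epsilon}\big).
\]
Moreover $g_\nu\to g$ pointwise, and therefore $H_\nu\to H$ pointwise on $|\I(t)|\le1$. By \eqref{eqWeyl}, \eqref{eqLox} and $|\tr\chi|\le\dim V$, dominated convergence applies to every sum and integral in \eqref{eqMain}. This proves the formula for $g$, together with its absolute convergence. \qed

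\end{document}
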